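\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Prob}[Th]{Problem}
\newtheorem{Rm}[Th]{Remark}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\BB}{\mathcal B}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\im}{Im}

\title{Exact minimax risk for M\"obius deconvolution\\ on the hyperbolic plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A density on the Poincar\'e upper half plane is to be recovered from observations displaced by an isotropic random error. We show that the attainable accuracy is governed by the outer factor, in a strip, of the Helgason--Fourier transform of the error. Pinsker's formula evaluated at this outer factor bounds the minimax risk over a Sobolev ball for every error law and every sample size. Under a regularity condition it is asymptotically equal to that risk. This gives exact constants for ordinary smooth and supersmooth errors, including errors whose transform has infinitely many zeros. For the supersmooth errors of Huckemann, Kim, Koo and Munk we show how the constant depends on the tail of the error, and that without a tail condition their logarithmic lower bound fails. We also find the slowest rate over all error laws, a power of $\log\log n$, with its sharp constant.
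\end{abstract}

\section{Introduction}

On the real line, the difficulty of density deconvolution is read off from the characteristic function of the error. Its decay determines the minimax rate (Fan \cite{Fan}). Exact constants, which go back to Pinsker \cite{Pinsker}, are known in several cases (see \cite{Efr,BT}, and \cite{KKP} for the sphere). Zeros of the characteristic function can slow the rate \cite{HM}, unless the unknown density has enough moments \cite{BG}.

Deconvolution on the hyperbolic plane was introduced by Huckemann, Kim, Koo and Munk \cite{HKKM}. For errors whose transform decays like $\exp(-|t|^\beta/\gamma)$, they bound the risk over a Sobolev ball by $(1+o(1))Q(\frac\gamma2\log n)^{-2\alpha/\beta}$, and they state a lower bound of the same order with an unspecified constant. On positive definite matrices, Kim and Richards \cite{KR} obtained upper bounds, and Haff, Kim, Koo and Richards \cite{HKKR} found the minimax rate for Wishart mixtures. Asta \cite{Asta1,Asta2} treats rates for uncorrupted data on noncompact symmetric spaces. These results concern orders of magnitude, and the deconvolution estimators divide by the transform of the error.

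We determine the minimax risk up to a factor $1+o(1)$ for a class of errors that ranges from no error at all to Gaussian errors and beyond. The answer differs from the Euclidean one. On the hyperbolic plane the transform of any probability law is bounded and analytic in a strip, so it is the product of an inner and an outer function. The inner factor, which contains all the zeros, can be removed at no cost in variance and with no moment assumption on the unknown density. Division by the transform can therefore be far from optimal: we exhibit an error for which it gives a logarithmic rate although a polynomial rate is attainable.

Several ingredients are classical. The uniformly bounded analytic family behind our estimator is in essence that of Kunze and Stein \cite{KS}, and the use of an outer factor is borrowed from Kolmogorov--Szeg\H{o} prediction theory. The lower bound combines Pinsker's Gaussian prior with the van Trees inequality \cite{GL} and finite propagation speed \cite{CGT}. The densities that we perturb are those of \cite{HKKM}, Appendix B.

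Section 2 fixes the model and defines the outer factor. Section 3 states the results, and Section 4 computes examples. The harmonic analysis is developed in Appendix A and the theorems are proved in Appendix B.

We write $a_n\sim b_n$ if $a_n/b_n\to1$, and $a_n\asymp b_n$ if this ratio stays between positive constants. The letters $C$ and $c$ denote positive constants, which may change from line to line unless they have been fixed.

\section{Preliminaries}

Let $\HH$ be the upper half plane with hyperbolic distance $d$, measure $dz=dx\,dy/y^2$ and Laplacian $\Delta$. Put $r=r(z)=d(z,i)$. A function of $r$ alone is called \emph{radial}.

Let $X$ have density $f$ on $\HH$. Let $\varepsilon$ be an independent random element of $\mathbb{SL}(2,\RR)$ whose law is known and $\mathbb{SO}(2)$-bi-invariant; it need not have a density. We observe $n$ independent copies of
\begin{equation}\label{model}
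Y=g_X\,\varepsilon(i),
\end{equation}
where $g_X$ is a M\"obius transformation taking $i$ to $X$. Thus $X$ is moved in a uniform direction through the distance $\rho=d(i,\varepsilon(i))$. The density of $Y$ is $Af$, where $Af(z)$ is the expected average of $f$ over the circle of radius $\rho$ about $z$.

\begin{Prob}
For $\alpha,Q>0$, let $\mathcal F_\alpha(Q)$ be the set of probability densities with $\|\Lambda^\alpha f\|^2\le Q$, where $\Lambda=(-\Delta)^{1/2}$ and $\|\cdot\|$ is the norm of $L^2(\HH)$. Find the asymptotic behavior of
\[
R_n=\inf_{\hat f}\ \sup_{f\in\mathcal F_\alpha(Q)}\EE\|\hat f-f\|^2 .
\]
\end{Prob}

We write $R_n^\circ\le R_n$ for the minimax risk over the radial members of $\mathcal F_\alpha(Q)$.

\begin{Rm}\label{rm:model}
The analysis in \cite{HKKM} rests on the product formula $\mathcal Hf_Y=\mathcal Hf_\varepsilon\cdot\mathcal Hf_X$ for the Helgason--Fourier transform, equation (2.11) there. Model \eqref{model} is the one in which this formula holds for all $f_X$, and it is the convention of \cite{HKKR}. In \cite{HKKM} the error is written on the left, $Y=\varepsilon(X)$. For bi-invariant $\varepsilon$ all rotations of $f_X$ about $i$ then produce the same data, so that formulation has to be restricted to radial densities. For these the two models coincide, and the relevant risk is $R_n^\circ$. Theorems \ref{th:upper}, \ref{th:super} and \ref{th:worst} cover both readings.
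\end{Rm}

\subsection{Fourier analysis and the outer factor}

We refer to \cite{Terras}, Chapter 3. Put
\[
\lambda(t)=(t^2+\tfrac14)^{1/2},\qquad \varphi_t(r)=P_{-1/2+it}(\cosh r),\qquad d\nu=\frac{t\tanh\pi t}{2\pi}\,dt\quad(t>0),
\]
and $D=(-\Delta-\frac14)^{1/2}$. For even $b$, the operator $b(D)$ multiplies $\mathcal Hf(\frac12+it,\cdot)$ by $b(t)$. If $b\in L^2(\nu)$, it is convolution with the radial function $k_b=\int b(t)\varphi_t\,d\nu$, and $\|k_b\|=\|b\|_\nu$. We have $\Lambda=\lambda(D)$ and $A=m(D)$, where
\[
m(t)=\EE\,\varphi_t(\rho)=\EE\,(\im\varepsilon(i))^{1/2+it}.
\]

Let $\BB_\eta$ be the set of even bounded analytic functions on the strip $|\im t|<\eta$ that are real on $\RR$, and let $\|\cdot\|_\eta$ be the supremum norm on this strip. Always $m\in\BB_{1/2}$ and $\|m\|_{1/2}=1$. Moreover, $m$ is continuous up to the boundary, where
\[
\phi(u):=m(u+i/2)
\]
is the characteristic function of $\log\im\varepsilon(i)$. If $\EE e^{\kappa\rho}<\infty$, then $m\in\BB_{1/2+\kappa}$, because $|\varphi_t(r)|\le e^{\kappa r}$ on that strip.

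The Poisson integral of the strip, for boundary data $g$ on both edges and at a real point $t$, is
\[
\Pi_\eta[g](t)=\int_\RR\frac{g(u)\,du}{2\eta\cosh(\pi(t-u)/2\eta)} .
\]
The \emph{outer factor} of $m$ (see \cite{Garnett}, Chapter II) is given on $\RR$ by
\begin{equation}\label{outer}
\mathcal O(t)=\exp\Pi_{1/2}[\log|\phi|](t)=\exp\int_\RR\frac{\log|\phi(u)|}{\cosh\pi(t-u)}\,du .
\end{equation}
Since $m\not\equiv0$, the function $\mathcal O$ is continuous and strictly positive, and $|m|\le\mathcal O\le1$. With Pinsker's weights $\psi_T=(1-(\lambda/T)^\alpha)_+$, define
\begin{equation}\label{Pn}
P_n=\inf_{T>0}\Big\{QT^{-2\alpha}+\frac1n\int_0^\infty\frac{\psi_T(t)^2}{\mathcal O(t)^2}\,d\nu(t)\Big\}.
\end{equation}

The exact asymptotics will require two conditions.
\begin{itemize}
\item[(R.1)] For every $\tau>0$ there are $\eta>\frac12$ and $C$ such that $m\in\BB_\eta$ and
\[
|m(u+iv)|\le C\,\mathcal O(t)\qquad\text{for } t\ge0,\ \ u\ge(1+\tau)t,\ \ |v|<\eta .
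\]
\item[(R.2)] $\log\log(e/\mathcal O(t))=o(t)$ as $t\to\infty$.
\end{itemize}
The first asks for a light tail and a roughly decreasing envelope. It allows zeros and prescribes no speed of decay. The second excludes only doubly exponential decay. We also recall the supersmoothness condition of \cite{HKKM}.
\begin{itemize}
\item[(D.4)] $|m(t)|\asymp\exp(-\lambda(t)^\beta/\gamma)$ on $\RR$, for some $\beta,\gamma>0$.
\end{itemize}

\section{Main results}

The upper bound needs no condition on the error.

\begin{Th}\label{th:upper}
For every error law, all $\alpha,Q>0$ and all $n\ge1$,
\[
R_n\le P_n .
\]
More precisely, for all $\delta,T>0$ the linear estimator \eqref{estimator} satisfies
\begin{equation}\label{upper}
\sup_{f\in\mathcal F_\alpha(Q)}\EE\|\hat f-f\|^2\le(1+\delta)\Big\{QT^{-2\alpha}+\int\psi_T^2\,\exp\big(-\Pi_{1/2}[\log(\delta+n|\phi|^2)]\big)\,d\nu\Big\}.
\end{equation}
\end{Th}

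Our main result is that this bound is asymptotically exact.

\begin{Th}\label{th:exact}
Suppose that \textup{(R.1)} and \textup{(R.2)} hold. Then, for all $\alpha,Q>0$,
\[
R_n\sim P_n\qquad\text{as }n\to\infty .
\]
\end{Th}

\begin{Cor}\label{cor:smooth}
Let $\beta\ge0$. Suppose that $m\in\BB_\eta$ for some $\eta>\frac12$, that $|m(u+iv)|\le C\lambda(u)^{-\beta}$ for $|v|<\eta$, and that $\mathcal O\ge c\lambda^{-\beta}$. Then $R_n\asymp n^{-\alpha/(\alpha+\beta+1)}$. If in addition $T^{-1}\int_0^T(\lambda^\beta\mathcal O)^{-2}dt\to\varsigma$ as $T\to\infty$, then, with $\mu=2\beta+2$,
\begin{equation}\label{const}
R_n\sim\frac{\mu+2\alpha}{\mu}\,Q\,\Big(\frac{\alpha\,\varsigma}{2\pi(\mu+\alpha)(\mu+2\alpha)\,Qn}\Big)^{2\alpha/(\mu+2\alpha)} .
\end{equation}
\end{Cor}

Condition (D.4) concerns $m$ on the real line, whereas $\mathcal O$ depends on the boundary of the strip. The next theorem shows what (D.4) alone determines. Let
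\[
r_n=Q\Big(\frac\gamma2\log n\Big)^{-2\alpha/\beta}
\]
be the upper bound of \cite{HKKM}, Theorem 3.2.

\begin{Th}\label{th:super}
Let $\alpha>1$.
\begin{itemize}
\item[\textup{(a)}] If \textup{(D.4)} holds and $\EE e^{\kappa\rho}<\infty$ for some $\kappa>0$, then
\[
\Big(1+\frac1{2\kappa}\Big)^{-2\alpha/\beta}\le\liminf\frac{R_n^\circ}{r_n}\le\limsup\frac{R_n}{r_n}\le1 .
\]
In particular, $R_n\sim R_n^\circ\sim r_n$ if all exponential moments of $\rho$ are finite.
\item[\textup{(b)}] For $\beta=2$ and all $\gamma,\kappa>0$, there is a bounded error density satisfying the hypotheses of \textup{(a)} for which $R_n\sim R_n^\circ\sim(1+\frac1{2\kappa})^{-\alpha}r_n$.
\item[\textup{(c)}] For $\beta=2$ and all $\gamma>0$, there is a bounded error density satisfying \textup{(D.4)} for which $R_n\le Cn^{-\alpha/(\alpha+9)}$.
\end{itemize}
\end{Th}

By (c), the logarithmic lower bound of \cite{HKKM}, Theorem 3.3, does not hold under its stated hypotheses in either reading of Remark \ref{rm:model}. Its proof uses an additional exponential tail bound (Lemma B.9 there). By (a), any exponential moment suffices.

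On the real line, an error whose characteristic function has compact support makes consistent estimation impossible. On $\HH$ there is a rate that holds for all errors.

\begin{Th}\label{th:worst}
For every error law and all $\alpha,Q>0$,
\[
\limsup_{n\to\infty}\,(\log\log n)^{2\alpha}R_n\le Q(\pi/2)^{2\alpha}.
\]
For $\alpha>1$ the constant is sharp: for every $c\in(0,\pi)$ there is a bounded error density with
\[
\liminf\,(\log\log n)^{2\alpha}R_n^\circ\ge Q(c/2)^{2\alpha}\qquad\text{and}\qquad\liminf P_n/R_n\ge(2c/\pi)^{2\alpha}.
\]
\end{Th}

Taking $c>\pi/2$ shows that Theorem \ref{th:exact} cannot hold for all error laws. We do not claim that (R.1) and (R.2) are the weakest possible conditions, and we do not address adaptation to $\alpha$ and $Q$.

\section{Computations and examples}

\subsection{Gaussian and Laplace errors}

For the hyperbolic Gaussian law, $m=e^{-\lambda^2/\gamma}$. Here $\mathcal O=m$, both conditions hold, and $R_n\sim Q(\frac\gamma2\log n)^{-\alpha}$ for every $\alpha>0$.

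For the hyperbolic Laplace law, $m=(1+\lambda^2/a)^{-\beta/2}$ with $a>0$. Again $\mathcal O=m$, and \eqref{const} holds with $\varsigma=a^{-\beta}$. The case $\beta=0$ gives the Pinsker constant for density estimation on $\HH$ from uncorrupted data.

\subsection{Displacement by a fixed distance}

Let $\rho>0$ be constant, so that $m(t)=\varphi_t(\rho)$. Uniformly on horizontal strips, as $\operatorname{Re}t\to\infty$,
\[
m(t)=\Big(\frac2{\pi t\sinh\rho}\Big)^{1/2}\big(\cos(\rho t-\pi/4)+O(1/|t|)\big).
\]
Thus $m$ has infinitely many real zeros, while
\[
|\phi(u)|^2\sim\frac{|1-ie^{-\rho+2i\rho u}|^2}{\pi(1-e^{-2\rho})\,u}.
\]
Expand the logarithm of the numerator in a Fourier series, and note that $\Pi_{1/2}$ divides $e^{2ik\rho u}$ by $\cosh k\rho$. It follows that Corollary \ref{cor:smooth} applies with $\beta=\frac12$ and
\[
\varsigma=(1-e^{-2\rho})\int_0^\pi\exp\Big(\sum_{k\ge1}\frac{4\cos k\vartheta}{k(e^{2k\rho}+1)}\Big)d\vartheta .
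\]
The rate is $n^{-2\alpha/(2\alpha+3)}$. As $\rho\to\infty$ we have $\varsigma\to\pi$, so the constant stays bounded however far the points are moved.

By contrast, consider an estimator that multiplies the empirical Helgason--Fourier transform by a function $b(t)$. Near a zero of $m$ at which the transform of $f$ does not vanish, its risk per unit frequency is at least $c\{(1-bm)^2+b^2/n\}\ge c/(1+nm^2)$. Its total risk is therefore at least $cn^{-1/2}$, and for $\alpha>3/2$ no such estimator attains the minimax rate.

\appendix

\section{Hardy space and weighted inequalities}

\subsection{The Kontorovich--Lebedev transform}

For $t>0$ and $z=x+iy$, define $\Phi_t(z)\in L^2(\RR)$ by
\[
\Phi_t(z)(\xi)=\pi^{-1}\sqrt y\,K_{it}(|\xi|y)\,e^{-i\xi x},
\]
and put $\tilde f(t)=\int f(z)\Phi_t(z)\,dz$. By the Plancherel theorems for the Fourier and Kontorovich--Lebedev transforms (see \cite{Terras}, Chapter 3), the map $f\mapsto\tilde f$ extends to a unitary map onto the space of $L^2(\RR)$-valued functions with the norm on the right of
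\begin{equation}\label{planch}
\|f\|^2=\int\|\tilde f(t)\|^2\,2\cosh(\pi t)\,d\nu(t).
\end{equation}
It turns $b(D)$ into multiplication by $b(t)$. From $\int_0^\infty K_{it}K_{is}\,dy=\pi^2/(2\cosh\pi t+2\cosh\pi s)$ (\cite{GR}, 6.576.4) we get, for every $z$,
\begin{equation}\label{gram}
\langle\Phi_t(z),\Phi_s(z)\rangle=\frac1{\cosh\pi t+\cosh\pi s}.
\end{equation}

The right side is a Szeg\H{o} kernel. Indeed, $w=\cosh\pi t$ identifies even analytic functions on $|\im t|<\frac12$ with analytic functions on $\operatorname{Re}w>0$. Let $H^2$ be the Hardy space of this half plane, with squared norm $\frac1{2\pi}\int|g(iv)|^2dv$. Its reproducing kernels
\[
E_t(w)=\frac1{w+\cosh\pi t},\qquad t>0,
\]
span a dense subspace and have the inner products \eqref{gram}. Hence for every $z$ there is an \emph{isometry}
\begin{equation}\label{Uz}
U_z:H^2\to L^2(\RR),\qquad U_zE_t=\Phi_t(z),
\end{equation}
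which is strongly continuous in $z$. For $a\in\BB_{1/2}$, the multiplication operator $M_a$ on $H^2$ has norm $\|a\|_{1/2}$, and $M_a^*E_t=a(t)E_t$.

\subsection{Multipliers}

Write $\|h\|_{(q)}^2=\int|h|^2(\cosh r)^q\,dz$.

\begin{Lem}\label{lem:weight}
Let $\eta>\frac12$, $a\in\BB_\eta$ and $1\le q<2\eta$. Then
\[
\|a(D)h\|_{(q)}\le C_{q,\eta}\|a\|_\eta\|h\|_{(q)},
\]
where $C_{q,\eta}\to1$ as $q\downarrow1$ for fixed $\eta$.
\end{Lem}

\begin{proof}
Assume $\|a\|_\eta=1$. We first treat $q=1$. For $h\in C_c^\infty(\HH)$ put $g(t,\xi)=2\cosh(\pi t)\tilde h(t)(\xi)$. Since $\Delta h\in L^2$ and $\lambda^{-2}\in L^2(\nu)$, the Cauchy--Schwarz inequality gives $\int|g(t,\xi)|\,\|E_t\|\,d\nu<\infty$ for almost every $\xi$. The Fourier transform in $x$ of $a(D)h$ is a constant times $\sqrt y\int a(t)g(t,\xi)K_{it}(|\xi|y)\,d\nu$. By \eqref{gram},
\[
\int|a(D)h|^2y\,dz=C\int_\RR\Big\|M_a^*\int g(t,\xi)E_t\,d\nu(t)\Big\|^2\frac{d\xi}{|\xi|}
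\]
with an absolute constant $C$. Comparison with $a=1$ shows that $\int|a(D)h|^2y\,dz\le\int|h|^2y\,dz$.

By duality, the same inequality holds with the weight $1/y$ for all $h\in L^2$. Since $a(D)$ commutes with $z\mapsto-1/z$, it also holds with the weight $(x^2+y^2)/y$. These two weights add up to $2\cosh r$, so we may take $C_{1,\eta}=1$.

Now let $q<2\eta$. Take an even $\zeta\in C_c^\infty(-1,1)$ whose integer translates sum to $1$. Write $a=\sum_{j\in\mathbb Z}a_j$, where $a_j$ is obtained by multiplying the Fourier transform of $a$ by $\zeta(\cdot-j)$. Shifting the contour in the convolution that defines $a_j$ gives $\sup_\RR|a_j|\le Ce^{-\eta|j|}$. The wave operator $\cos(sD)$ moves supports by at most $|s|$ (see \cite{CGT}), so $(a_j+a_{-j})(D)$ moves them by at most $|j|+1$. If $1_l$ is the indicator of $\{l\le r<l+1\}$, it follows that
\[
\|1_l\,a(D)\,1_{l'}\|\le Ce^{-\eta|l-l'|}.
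\]
Schur's test shows that the best constant $C_{q,\eta}$ is finite. Finally, interpolation with change of measure \cite{SW} gives $C_{q,\eta}\le C_{q_1,\eta}^{(q-1)/(q_1-1)}$ for $1<q<q_1<2\eta$.
\end{proof}

With $\check b(s)=\frac1{2\pi}\int b(t)e^{its}dt$, the Abel inversion formula (\cite{Chavel}, Chapter X) reads
\begin{equation}\label{abel}
k_b(r)=-\frac1{\sqrt2\,\pi}\int_r^\infty\frac{\check b'(s)\,ds}{\sqrt{\cosh s-\cosh r}} .
\end{equation}
In particular, $k_b\ge0$ if $\check b$ decreases on $(0,\infty)$. If $b\in\BB_\eta$ with $\eta>\frac12$ and $k_b$ is integrable, then $\int k_b\,dz=b(i/2)$ by analytic continuation.

\begin{Lem}\label{lem:abel}
For $b\in\BB_\eta$,
\[
|k_b(r)|\le C_\eta\,e^{-(\eta+1/2)r}\int_0^\infty\sup_{|v|<\eta}|b(u+iv)|\,\lambda(u)^{3/2}\,du .
\]
\end{Lem}

\begin{proof}
Call the integral $N$. A contour shift and the bound $|\sin ts|\le|ts|^{1/2}$ give $|\check b'(s)|\le CN\min(s,1)^{1/2}e^{-\eta s}$. Insert this in \eqref{abel} and use $\cosh s-\cosh r\ge c\min(s,1)\,e^r(s-r)$.
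\end{proof}

\subsection{Reference densities}

For $1<q\le2$ let $f_q=\frac{q-1}{2\pi}(\cosh r)^{-q}$. This is a probability density.

\begin{Lem}\label{lem:base}
We have $\|\Lambda^\alpha f_q\|\le C_\alpha(q-1)$ and
\[
Af_q\ge f_q\cdot\EE\Big(1+\frac{\sinh^2\rho}{\cosh^2r}\Big)^{-1}.
\]
\end{Lem}

\begin{proof}
The first claim follows by iterating
\[
\Delta(\cosh r)^{-q}=q(q-1)(\cosh r)^{-q}-q(q+1)(\cosh r)^{-q-2}.
\]
On the circle of radius $\rho$ about $z$, we have $\cosh d(\cdot,i)=\cosh r\cosh\rho-\sinh r\sinh\rho\cos\vartheta$. The reciprocal of this has average $(\cosh^2r+\sinh^2\rho)^{-1/2}$. Jensen's inequality and $q\le2$ give the second claim.
\end{proof}

\section{Proofs}

\subsection{Upper bound: Proof of Theorem \ref{th:upper}}

Let $W\in\BB_{1/2}$ be the outer function, positive on $\RR$, with $|W|^2=\delta+n|m|^2$ on the boundary. It is bounded away from zero, and
\[
M_W^*M_W=\delta I+nM_m^*M_m .
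\]
Put $x_t=W(t)^{-1}E_t/W\in H^2$. Then $M_W^*M_Wx_t=E_t$, and so
\begin{equation}\label{xt}
nM_m^*M_mx_t=E_t-\delta x_t,\qquad \delta\|x_t\|^2+n\|mx_t\|^2=\frac{\|E_t\|^2}{W(t)^2}.
\end{equation}
Let $\hat f$ be the real part of the function whose Kontorovich--Lebedev transform is
\begin{equation}\label{estimator}
F(t)=\psi_T(t)\sum_{j=1}^nU_{Y_j}(mx_t).
\end{equation}

For a density $f$, the operator $U_f=\int U_zf(z)\,dz$ is a contraction with $U_fE_t=\tilde f(t)$. The mean value property of the eigenfunctions $\Phi_t$ gives $U_{Af}E_t=m(t)U_fE_t$. Hence $U_{Af}=U_fM_m^*$, and by \eqref{xt},
\[
\EE F(t)=\psi_T(t)\big(\tilde f(t)-\delta U_fx_t\big).
\]
Each $U_{Y_j}$ is an isometry, so the variance of $F(t)$ is at most $n\psi_T^2\|mx_t\|^2$. Using $\|a+\delta b\|^2\le(1+\delta)(\|a\|^2+\delta\|b\|^2)$ for the bias, we obtain
\[
\EE\|F(t)-\tilde f(t)\|^2\le(1+\delta)\Big\{(1-\psi_T)^2\|\tilde f(t)\|^2+\psi_T^2\frac{\|E_t\|^2}{W(t)^2}\Big\}.
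\]
Now $1-\psi_T\le(\lambda/T)^\alpha$ and $\|E_t\|^2=1/(2\cosh\pi t)$, so \eqref{planch} gives \eqref{upper}. Since $W(t)^2\ge n\mathcal O(t)^2$, letting $\delta\to0$ gives $R_n\le P_n$. \qed

\subsection{A general lower bound}

Let $\frac12<\eta<\eta'$ and $m\in\BB_{\eta'}$. For $T\ge1$ put
\begin{equation}\label{sigma}
\sigma^2(t)=\sigma^2_{n,T,\eta}(t)=\exp\Big(-\Pi_\eta\big[\log\big(T^{2+\alpha}+n|m(\cdot+i\eta)|^2\big)\big](t)\Big).
\end{equation}
Then $\sigma$ is the restriction to $\RR$ of an outer function in $\BB_\eta$. By the maximum principle,
\begin{equation}\label{sigmabd}
\|\sigma\|_\eta\le T^{-1-\alpha/2},\qquad\|\sqrt n\,m\sigma\|_\eta\le1,\qquad\sigma^2\le\frac1{n\mathcal O^2}\quad\text{on }\RR .
\end{equation}
The last bound follows from the second by applying $\Pi_{1/2}$ to logarithms.

\begin{Lem}\label{lem:lower}
Let $p\in C_c^\infty(0,\infty)$ be real, and let $T=T_n\to\infty$ satisfy
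\[
\limsup\int\lambda^{2\alpha}p(t/T)^2\sigma^2\,d\nu<Q .
\]
Then
\[
R_n\ge(1-o(1))\int\frac{p(t/T)^2}{1+p(t/T)^2}\,\sigma^2\,d\nu-o(T^{-2\alpha}).
\]
\end{Lem}

\begin{proof}
Fix $Q'$ strictly between the upper limit and $Q$, fix $q_1\in(1,2\eta)$, and let $\tau>0$ be small.

\emph{Step 1: the center of the prior.} Put $f_*=(1-\tau)f_q+\tau f_2$. We choose $q>1$ so close to $1$ that $2q<1+q_1$, $C_{q,\eta}\le1+\tau$, and
\begin{equation}\label{center}
Af_*\ge(1-2\tau)f_q,\qquad\|\Lambda^\alpha f_*\|+\sqrt{Q'}<\sqrt Q .
\end{equation}
This is possible by Lemma \ref{lem:base}. Indeed, $Af_q\ge(1-\tau)f_q$ outside a ball that does not depend on $q$. Inside that ball $\tau Af_2\ge f_q$ once $q$ is close to $1$. The second inequality holds when $\tau$ and $q-1$ are small. Choose $\chi\in C_c^\infty(\HH)$ with $\chi^2\le f_q$ and $\int\chi^2\ge1-\tau$.

\emph{Step 2: a filter with finite propagation.} Extend $p$ evenly. Take an even nonnegative $\zeta\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and put
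\[
p_T(t)=\int\big(T\check p(Ts)-c_T\big)\zeta(s)\cos(st)\,ds,
\]
where the constant $c_T$ makes $p_T(i/2)=0$. All moments of $\check p$ vanish. Hence, for every $k$, we have $c_T=O(T^{-k})$ and
\begin{equation}\label{pT}
|p_T(t)-p(t/T)|\le C_k(T\lambda(t))^{-k}\qquad(t\in\RR).
\end{equation}
The kernel $k_{p_T}$ is supported in $r\le1$, with $\|k_{p_T}\|\le CT$ and $\|\Delta k_{p_T}\|\le CT^3$. We also claim that
\begin{equation}\label{comm}
\|[p_T(D),\chi^2]\|\le C/T .
\end{equation}
It is enough to show $\|[\cos(sD),\chi^2]\|\le C|s|$. Round $\chi^2$ down to a multiple of $|s|$, which changes the commutator by at most $2|s|$. As $\chi^2$ is Lipschitz, the contraction $\cos(sD)$ has a bounded number of nonzero block diagonals with respect to the level sets of the rounded function. Each of them contributes $O(|s|)$.

\emph{Step 3: the perturbations.} Put $b=p_T\sigma$ and $B=b(D)\chi$. Let $(e_j)$ be a real orthonormal basis of $L^2(\HH)$. For $\xi\in\RR^N$ let
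\[
h_\xi=\sum_{j\le N}\xi_jBe_j,\qquad f_\xi=f_*+h_\xi .
\]
Let $\Gamma$ be the standard Gaussian law on $\RR^N$. All estimates in this step are uniform in $N$.

Since $k_b=\sigma(D)k_{p_T}$, Lemma \ref{lem:weight} and \eqref{sigmabd} give
\[
\|k_b\|_{(q_1)}^2+T^{-4}\|\Delta k_b\|_{(q_1)}^2\le CT^{-\alpha}.
\]
In particular $k_b$ is integrable, with integral $b(i/2)=0$, so $\int h_\xi=0$. The support of $\chi$ lies at distance at least $r(z)-C$ from $z$, and it is seen from $z$ under an angle at most $Ce^{-r(z)}$. Since $k_b$ is radial,
\begin{equation}\label{ptvar}
\int\big(k_b^2+T^{-4}(\Delta k_b)^2\big)(d(z,w))\,\chi(w)^2\,dw\le CT^{-\alpha}e^{-(1+q_1)r(z)} .
\end{equation}
By Bessel's inequality, this bounds the variances of $h_\xi(z)$ and $T^{-2}\Delta h_\xi(z)$ under $\Gamma$. It also bounds $h_\xi(z)^2$ for $|\xi|\le1$.

For $\ell\ge2$, the interior elliptic estimate on a disc of radius $1/T$ gives
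\[
|h(z)|^\ell\le C_\ell T^2\int_{d(z,w)<1/T}\big(|h|^\ell+|T^{-2}\Delta h|^\ell\big)\,dw .
\]
Taking Gaussian moments with a large fixed $\ell$, we find
\begin{equation}\label{sup}
\EE_\Gamma\sup_\HH|h_\xi/f_q|^\ell\le CT^{2-\ell\alpha/2}\int e^{-\ell(1+q_1-2q)r/2}\,dz\longrightarrow0 .
\end{equation}

For the Sobolev norm, note that $\|\Lambda^\alpha B\|_\HS^2\le\int\lambda^{2\alpha}b^2d\nu$, whose upper limit is less than $Q'$ by \eqref{pT}. The operator norm satisfies
\[
\|\Lambda^\alpha B\|^2\le\int\lambda^{2\alpha}b^2\Big(\iint\chi(z)^2\varphi_t(d(z,w))^2\chi(w)^2\,dz\,dw\Big)^{1/2}d\nu\longrightarrow0,
\]
because the double integral tends to $0$ as $t\to\infty$, and $b\to0$ uniformly. So the quadratic form $\|\Lambda^\alpha h_\xi\|^2$ has mean at most $\|\Lambda^\alpha B\|_\HS^2$ and variance at most $2\|\Lambda^\alpha B\|^2\|\Lambda^\alpha B\|_\HS^2\to0$. Together with \eqref{sup}, this shows that
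\[
G=\{\xi:\ |h_\xi|\le\tau f_q/4,\ \ \|\Lambda^\alpha h_\xi\|^2\le Q'\}
\]
satisfies $\Gamma(G)\to1$. For large $n$ and every $\xi$ within distance $1$ of $G$, we have $|h_\xi|\le\tau f_*$ and $\|\Lambda^\alpha h_\xi\|\le\sqrt{Q'}+o(1)$. By \eqref{center}, such $\xi$ satisfy
\begin{equation}\label{inclass}
f_\xi\in\mathcal F_\alpha(Q),\qquad Af_\xi\ge(1-3\tau)f_q .
\end{equation}

\emph{Step 4: the van Trees inequality.} Give $\xi$ the prior proportional to $\omega^2d\Gamma$, where $\omega(\xi)=(1-\operatorname{dist}(\xi,G))_+$. Let $S_j$ be the derivative in $\xi_j$ of the logarithm of the joint density of $(\xi,Y_1,\dots,Y_n)$. Put
\[
b_1=\frac b{1+p_T^2},\qquad V=b_1(D)\chi,\qquad Z=\sum_{j\le N}S_jVe_j .
\]
For an estimator $\hat f$ of finite maximal risk, integration by parts in $\xi$ gives $\EE\langle\hat f-f_\xi,Z\rangle=\sum_{j\le N}\langle Be_j,Ve_j\rangle$. Therefore
\[
\EE\|\hat f-f_\xi\|^2\ge2\sum_{j\le N}\langle Be_j,Ve_j\rangle-\EE\|Z\|^2 .
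\]
The scores of the prior and of the $n$ observations are uncorrelated. Since $|\nabla\omega|\le1_{G^c}$ almost everywhere, the prior contributes to $\EE\|Z\|^2$ at most
\[
\Gamma(G)^{-1}\big(1+2\Gamma(G^c)^{1/2}\big)^2\|V\|_\HS^2\le(1+o(1))\|b_1\|_\nu^2 .
\]
By \eqref{inclass}, each observation contributes at most $(1-3\tau)^{-1}\|f_q^{-1/2}ABI_NV^*\|_\HS^2$, where $I_N$ is the projection onto the span of $e_1,\dots,e_N$. Letting $N\to\infty$, we obtain
\begin{equation}\label{vT}
R_n\ge2(1-\tau)\int bb_1\,d\nu-(1+o(1))\|b_1\|_\nu^2-\frac n{1-3\tau}\big\|f_q^{-1/2}A\,b(D)\chi^2b_1(D)\big\|_\HS^2 .
\end{equation}

Apply Lemma \ref{lem:weight} with $a=\sqrt n\,m\sigma$, and then commute $p_T(D)$ with $\chi^2$. The kernel of the commutator is supported in a fixed compact set. Hence \eqref{comm} and $\int\chi^4/f_q\le1$ give
\begin{align*}
\sqrt n\,\big\|f_q^{-1/2}A\,b(D)\chi^2b_1(D)\big\|_\HS
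&\le(1+\tau)\big\|f_q^{-1/2}p_T(D)\chi^2b_1(D)\big\|_\HS\\
&\le(1+\tau)\big(\|p_Tb_1\|_\nu+CT^{-1}\|b_1\|_\nu\big).
\end{align*}
Since $bb_1=(1+p_T^2)b_1^2$, inequality \eqref{vT} becomes
\[
R_n\ge(1-O(\tau)-o(1))\int\frac{p_T^2}{1+p_T^2}\,\sigma^2\,d\nu,
\]
with an absolute constant in $O(\tau)$. Use \eqref{pT} and let $\tau\to0$.
\end{proof}

\subsection{Matching the bounds: Proof of Theorem \ref{th:exact}}

Fix $\tau\in(0,\frac1{10})$, and let $\eta_1,C_1$ be given by (R.1) for this $\tau$. Two further parameters, $\tau_1\in(0,\tau)$ and $\eta\in(\frac12,\eta_1)$, will be chosen below in this order. Take $p\in C_c^\infty(0,1)$ with $p(x)^2\le x^{-\alpha}-1$ on $(0,1)$, with equality on $[\tau_1,1-\tau]$. We abbreviate $p(t/T)$ to $p$.

\emph{Step 1: the cutoff.} Consider the continuous function $J(T)=\int\lambda^{2\alpha}p^2\sigma_{n,T,\eta}^2\,d\nu$. For fixed $n$ it tends to infinity with $T$, since $\sigma^2\ge(T^{2+\alpha}+Cn)^{-1}$. By \eqref{sigmabd},
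\[
J(T)\le Cn^{-1}T^{2\alpha+2}\max_{[0,T]}\mathcal O^{-2}.
\]
So for large $n$ we can choose $T=T_n$ with $J(T)=(1-\tau)Q$, and then $T\to\infty$. The same bound and (R.2) give
\begin{equation}\label{logn}
\log n\le e^{o(T)} .
\end{equation}
We have
\[
\frac{p^2}{1+p^2}=\Big(\frac{p^2}{1+p^2}\Big)^2+\frac{p^2}{(1+p^2)^2},
\]
and $(1+p^2)^{-1}\ge(t/T)^\alpha$ on the support of $p$. Thus Lemma \ref{lem:lower} yields
\begin{equation}\label{low}
R_n\ge(1-o(1))\Big\{(1-\tau)QT^{-2\alpha}+\int\Big(\frac{p^2}{1+p^2}\Big)^2\sigma^2\,d\nu\Big\}.
\end{equation}
It remains to compare $\sigma^{-2}$ with $n\mathcal O^2$. Normalize by
\[
m_n=\sqrt n\,T^{-\alpha-1}m,\qquad\mathcal O_n=\sqrt n\,T^{-\alpha-1}\mathcal O,
\]
so that
\begin{equation}\label{norm}
\log(T^{-2\alpha-2}\sigma^{-2})=\Pi_\eta\big[\log(T^{-\alpha}+|m_n(\cdot+i\eta)|^2)\big].
\end{equation}

\emph{Step 2: a lower bound for $\mathcal O_n$.} Let
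\[
L=T^{-\alpha}+\sup\{|m_n(u+iv)|^2:\ u\ge(1-3\tau)T,\ |v|<\eta_1\}.
\]
For $t\in[(1-2\tau)T,(1-\tau)T]$, the Poisson kernel in \eqref{norm} gives mass at most $Ce^{-c\tau T}$ to $\{u<(1-3\tau)T\}$. On that set the integrand exceeds $\log L$ by at most $\log(1+Cn)$. By \eqref{logn}, $T^{-2\alpha-2}\sigma^{-2}(t)\le2L$ for these $t$ and large $n$.

Since $J(T)\le Q$, it follows that $L$ is bounded below by a positive constant. By (R.1), for large $n$,
\begin{equation}\label{M}
\mathcal O_n(t)\ge1/M\qquad\text{for }0\le t\le(1-4\tau)T,
\end{equation}
where $M$ depends on $\tau$ but not on $\tau_1$ or $\eta$.

\emph{Step 3: low frequencies.} Choose $\tau_1$ with $M^2\tau_1\le\tau$. Let $\eta_2\le\eta_1$ and $C_2$ be given by (R.1) for $\tau_1$. Put $K=C_2/\sqrt\tau$ and
\[
t_0=\inf\{t\ge0:\ |m_n(u+iv)|\le K\text{ for all }u\ge t,\ |v|<\eta_2\}\in[0,\infty].
\]
Let $T'=(1-5\tau)T$. If $0\le t\le T'$ and $t<t_0-\tau_1T$, then $(1+\tau_1)t<t_0$, and (R.1) gives $\mathcal O_n(t)^{-2}\le\tau$. For $|t-t_0|\le\tau_1T$ we use \eqref{M}. Together these give
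\begin{equation}\label{lowfreq}
\frac1n\int_0^{\min(T',\,t_0+\tau_1T)}\mathcal O^{-2}\,d\nu\le\tau T^{-2\alpha}.
\end{equation}

\emph{Step 4: the remaining frequencies.} We claim that there is $\eta\in(\frac12,\eta_2)$ such that, for all large $n$,
\begin{equation}\label{claim}
\frac1{n\mathcal O(t)^2}\le(1+\tau)\,\sigma^2(t)\qquad\text{for }t_0+\tau_1T\le t\le T' .
\end{equation}
Suppose not. Then there are $\eta^{(j)}\downarrow\frac12$, sample sizes $n_j$ as large as we please, and points $t_j$ at which \eqref{claim} fails. Put $g_j=m_{n_j}(t_j+\cdot)$. For all real $u$ and $|v|<\eta_2$,
\begin{equation}\label{growth}
\log|g_j(u+iv)|\le Ce^{|u|},\qquad\log\mathcal O_{n_j}(t_j+u)\ge-Ce^{|u|} .
\end{equation}
For $|u|<\tau_1T$ this follows from the definition of $t_0$ and from \eqref{M}. For $|u|\ge\tau_1T$ it follows from \eqref{logn} and (R.2).

Now $\log\mathcal O_{n_j}(t_j+u)=\Pi_{1/2}[\log|g_j(\cdot+i/2)|](u)$, and the kernel decays like $e^{-\pi|u|}$. So \eqref{growth} bounds the negative part of the logarithm as well:
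\begin{equation}\label{L1}
\int_u^{u+1}\big|\log|g_j(x+i/2)|\big|\,dx\le Ce^{|u|}.
\end{equation}
By Montel's theorem, a subsequence of $g_j$ converges locally uniformly on $|\im t|<\eta_2$ to a function $g$, and $g\not\equiv0$ by \eqref{L1}. By Hurwitz's theorem, $g_j$ is locally the product of a monic polynomial of fixed degree and a function bounded away from $0$ and $\infty$. Hence the two sequences
\[
\log\big(T^{-\alpha}+|g_j(\cdot+i\eta^{(j)})|^2\big)\qquad\text{and}\qquad\log|g_j(\cdot+i/2)|^2
\]
are bounded in $L^2_{\rm loc}(\RR)$. Both converge almost everywhere, and therefore in $L^1_{\rm loc}$, to $\log|g(\cdot+i/2)|^2$.

The tails of the Poisson integral are controlled from above by \eqref{growth} for the first sequence, and in absolute value by \eqref{L1} for the second. By \eqref{norm},
\[
\limsup_j\ \log\frac{\sigma^{-2}(t_j)}{n_j\mathcal O(t_j)^2}\le0 .
\]
This contradicts the choice of $t_j$, and \eqref{claim} follows.

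\emph{Step 5: conclusion.} On the interval in \eqref{claim} we have $\psi_{T'}\le1-(t/T)^\alpha=p^2/(1+p^2)$. Using $T'$ in \eqref{Pn}, we get from \eqref{lowfreq} and \eqref{claim} that
\[
P_n\le\big(Q(1-5\tau)^{-2\alpha}+\tau\big)T^{-2\alpha}+(1+\tau)\int\Big(\frac{p^2}{1+p^2}\Big)^2\sigma^2\,d\nu .
\]
Compare this with \eqref{low} and let $\tau\to0$. We obtain $\limsup P_n/R_n\le1$, and Theorem \ref{th:upper} completes the proof. \qed

\begin{proof}[Proof of Corollary \ref{cor:smooth}]
The hypotheses imply (R.1), (R.2) and $\mathcal O\asymp\lambda^{-\beta}$. So the integral in \eqref{Pn} is of order $T^\mu$ for large $T$, which gives the rate. If the mean $\varsigma$ exists, the integral is asymptotic to
\[
\frac{\varsigma T^\mu}{2\pi}\int_0^1(1-x^\alpha)^2x^{\mu-1}dx=\frac{\varsigma\,\alpha^2\,T^\mu}{\pi\mu(\mu+\alpha)(\mu+2\alpha)} .
\]
Minimizing over $T$ gives \eqref{const}.
\end{proof}

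\subsection{Supersmooth errors: Proof of Theorem \ref{th:super}}

When the bias dominates, two radial hypotheses already give the exact constant.

\begin{Lem}\label{lem:two}
Let $\alpha>1$, $\eta>\frac12$, $0<c<\pi/(2\eta)$ and $m\in\BB_\eta$. Suppose that $T=T_n\to\infty$ and
\[
|m(u+iv)|\le Cn^{-1/2}\exp\big(e^{c|u-T|}\big)\qquad(u\ge0,\ |v|<\eta).
\]
Then $R_n^\circ\ge(1-o(1))QT^{-2\alpha}$.
\end{Lem}

\begin{proof}
The function $\theta(t)=\exp(-4\cosh(ct)/\cos(c\eta))$ satisfies
\begin{equation}\label{theta}
|\theta(u+iv)|\le\exp(-2e^{c|u|})\qquad(|v|\le\eta).
\end{equation}
Fix $q\in(1,\eta+\frac12)$ close to $1$. Let $h=k_b$, where
\[
b(t)=a_T\,T^{-2}(t^2+\tfrac14)\{\theta(t-T)+\theta(t+T)\}
\]
and $a_T>0$ is chosen so that $\|\Lambda^\alpha h\|=\sqrt Q-\|\Lambda^\alpha f_q\|$. Then $a_T\asymp T^{-\alpha-1/2}$ and $\|h\|\sim T^{-\alpha}\|\Lambda^\alpha h\|$. Lemma \ref{lem:abel}, applied to $b$ and to $mb$, gives
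\[
|h|\le CT^{1-\alpha}f_q,\qquad|Ah|\le Cn^{-1/2}T^{1-\alpha}f_q .
\]
Also $\int h=b(i/2)=0$. So $f_q\pm h$ are radial members of $\mathcal F_\alpha(Q)$ for large $n$.

By Lemma \ref{lem:base}, $Af_q/f_q$ is bounded below, and hence $n\int(Ah)^2/Af_q\to0$. The laws of the sample under the two hypotheses therefore have total variation distance $o(1)$. Since $\|g-h\|^2+\|g+h\|^2\ge2\|h\|^2$ for every $g$, we get $R_n^\circ\ge(1-o(1))\|h\|^2$. Finally let $q\downarrow1$.
\end{proof}

\emph{Proof of} (a). For the upper bound, use $\mathcal O\ge|m|$ and take $T=(1-\tau)(\frac\gamma2\log n)^{1/\beta}$ in \eqref{Pn}.

For the lower bound put $\eta_*=\kappa+\frac12$ and $\vartheta=1-1/(2\eta_*)=(1+\frac1{2\kappa})^{-1}$. The function $\log|m|$ is subharmonic and bounded above on $0<\im t<\eta_*$. Seen from $u+iv$, the real axis has harmonic measure $1-v/\eta_*$, and all but $o(1)$ of it lies within $\sqrt u$ of $u$. So (D.4) gives, uniformly in $|v|<\eta_*$,
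\[
\log|m(u+iv)|\le-\big(1-|v|/\eta_*-o(1)\big)u^\beta/\gamma\qquad(u\to\infty).
\]
Take $T=(1+\tau)^2(\frac\gamma{2\vartheta}\log n)^{1/\beta}$, $\eta$ close to $\frac12$ and $c=1$. For large $n$ we have $|m(u+iv)|\le n^{-1/2}$ if $u\ge T/(1+\tau)$ and $|v|<\eta$, while $\exp(e^{|u-T|})\ge n$ if $u\le T/(1+\tau)$. Apply Lemma \ref{lem:two} and let $\tau\to0$.

\medskip
\emph{Proof of} (b) \emph{and} (c). Let $\kappa\ge0$, and keep the notation $\eta_*=\kappa+\frac12$ and $\vartheta=1-1/(2\eta_*)$. Put $m_0(t)=e^{-t^2/\gamma}$ and
\[
m_1(t)=m_0(t)\int_0^1\frac{x\,dx}{t^2+(\eta_*+x)^2},\qquad
m_2(t)=m_0(t)\,\frac{\cos\big(t^3/(3\gamma\eta_*)\big)}{(t^2+4\eta_*^2)^4}.
\]
We show that, for small $a>0$, a multiple of $m_0+m_1+am_2$ is the transform of an error density with the required properties. Write $w(s)=\min(s,s^{-2})e^{-\eta_*s}$ for $s>0$.

First, $\check m_0$ is a positive multiple of $e^{-\gamma s^2/4}$, so $0\le-\check m_0'\le Cw$. Second,
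\[
-\check m_1'(s)=\frac12\int_0^\infty\big(\check m_0(s-y)-\check m_0(s+y)\big)\int_0^1xe^{-(\eta_*+x)y}\,dx\,dy\asymp w(s).
\]
Here the inner integral is of order $(1+y)^{-2}e^{-\eta_*y}$, and the lower bound comes from $y\in[s+1,s+2]$.

Third, $m_0(t)\cos(t^3/(3\gamma\eta_*))$ is bounded on $|\im t|\le\eta_*$, and its $k$th derivative is $O(1+|t|^{2k})$ there. Shifting the contour to $\im t=\eta_*$ and integrating by parts twice gives $|\check m_2'(s)|\le Cs^{-2}e^{-\eta_*s}$. Also $|\check m_2'(s)|\le Cs$, and so $|\check m_2'|\le Cw$.

For small $a$ we conclude that $0\le-(\check m_0+\check m_1+a\check m_2)'\le Cw$. By \eqref{abel}, the corresponding kernel $k$ satisfies
\[
0\le k(r)\le C(1+r)^{-2}e^{-(1+\kappa)r}.
\]
After normalization it is a bounded error density with $\EE e^{\kappa\rho}<\infty$. For small $a$ its transform is comparable to $m_0$ on $\RR$, so (D.4) holds with $\beta=2$.

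On the line $\im t=\frac12$, however, $m_2$ dominates, and $|\phi(u)|\asymp|u|^{-8}e^{-\vartheta u^2/\gamma}$ for large $|u|$. By \eqref{outer},
\[
\mathcal O(t)\asymp\lambda(t)^{-8}e^{-\vartheta t^2/\gamma}.
\]
If $\kappa>0$, Theorem \ref{th:upper} gives $R_n\le(1+o(1))\vartheta^\alpha r_n$, which matches the lower bound in (a). If $\kappa=0$, then $\vartheta=0$, and
\[
R_n\le\inf_{T\ge1}\{QT^{-2\alpha}+CT^{18}/n\}\le Cn^{-\alpha/(\alpha+9)} .
\]
This proves Theorem \ref{th:super}. \qed

\subsection{The slowest rate: Proof of Theorem \ref{th:worst}}

Since $\mathcal O(0)>0$ and $|\phi|\le1$, there is $C_0>0$ such that
\[
\int_s^{s+1}\log(1/|\phi|)\,du\le C_0e^{\pi s}\qquad(s\ge0).
\]
Define $t_1\sim\pi^{-1}\log\log n$ by $C_0e^{\pi t_1}=\frac18\log n$. For $0\le s\le t_1$, Markov's inequality shows that $|\phi|\ge n^{-1/4}$ on at least half of $[s,s+1]$. Let $0\le t\le T=(2-\tau)t_1$, and take $s=\min(t,t_1)$. For $\delta\le1$ we obtain
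\[
\Pi_{1/2}[\log(\delta+n|\phi|^2)](t)\ge\log\delta+c_1e^{-\pi(t-t_1)_+}\log n\ge\log\delta+c_2(\log n)^\tau .
\]
The integral in \eqref{upper} is thus $o(T^{-2\alpha})$. Letting $\delta,\tau\to0$ proves the first assertion.

Now fix $c\in(0,\pi)$ and $\frac12<\eta'<\eta<\pi/(2c)$. Let $\theta$ be as in \eqref{theta}, and let $g$ be the convolution on $\RR$ of $\theta(2\,\cdot)$ with itself. Then $\check g\ge0$. Splitting the imaginary part equally between the two factors gives $|g(u+iv)|\le C\exp(-2e^{c|u|})$ for $|v|\le\eta$. By Cauchy's estimate, the even function $b(t)=-g'(t)/t$ satisfies
\begin{equation}\label{double}
|b(u+iv)|\le C\exp(-e^{c|u|})\qquad(|v|<\eta').
\end{equation}
Moreover, $\check b'(s)=-s\check g(s)$. By \eqref{abel} and Lemma \ref{lem:abel}, a multiple of $k_b$ is a bounded error density.

For this error, \eqref{double} shows that Lemma \ref{lem:two} applies on $|v|<\eta'$ with $T=(2/c)\log\log n$, because $\max(u,|u-T|)\ge T/2$. This gives the lower bound on $R_n^\circ$.

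Finally, \eqref{double} and Jensen's inequality give $\mathcal O(t)\le C\exp(-e^{ct})$. The second term in \eqref{Pn} therefore tends to infinity, uniformly in $T\ge c^{-1}\log\log n+3$. Hence $P_n\ge(1-o(1))Qc^{2\alpha}(\log\log n)^{-2\alpha}$. Together with the first assertion, this gives the bound on $P_n/R_n$. \qed

\end{document}
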